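\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,array}
\usepackage[margin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bX}{\overline{X}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}_{\le 3}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sO}{\mathsf{O}}
\DeclareMathOperator{\width}{wd}
\DeclareMathOperator{\cha}{char}
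\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\arraystretch}{1.25}

\begin{document}
\title[Del Pezzo surfaces of height 3]{Del Pezzo surfaces of rank one and height 3:\\ a numerical proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palka and Pe{\l}ka classified, in every characteristic, the log terminal del Pezzo surfaces of rank one and height $3$ which have no descendant with elliptic boundary. We give a much shorter proof. The integer $K\cdot(K+D)$, where $D$ is the exceptional divisor of the minimal resolution, determines the shape of the fibration and detects the descendants. What remains are linear inequalities between slopes of weighted blowups. The proof also corrects the statement: some singularity types have to be added, and a second type is realized by two non-isomorphic surfaces.
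\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A normal projective surface $\bX$ over an algebraically closed field $\kk$ is a \emph{del Pezzo surface of rank one} if $-K_{\bX}$ is ample and $\rho(\bX)=1$. Here all such surfaces are assumed to be singular and log terminal. We write $\pi\colon X\to\bX$ for the minimal resolution and $D$ for its reduced exceptional divisor. The weighted graph of $D$ is the \emph{singularity type} of $\bX$.

Keel and McKernan \cite{KM} described all but a bounded family of these surfaces over $\mathbb{C}$, and Lacini \cite{La} developed their method into a classification for $\cha\kk\neq2,3$. Palka and Pe{\l}ka \cite{PP1,PP3} have undertaken a classification up to isomorphism in all characteristics, using the following notions. The \emph{height} of a $\P^1$-fibration of $X$ with fiber $F$ is $F\cdot D$, and the height of $\bX$ is the least such number. The \emph{width} $\width(\bX)$ is the largest number of horizontal components of $D$ in a fibration of least height. The surface $\bX$ has a \emph{descendant with elliptic boundary} if there is a birational morphism $\phi\colon X\to\bY$ onto a normal surface such that $\phi_*D$ is an irreducible curve of arithmetic genus one in the smooth locus of $\bY$.

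We give a new proof of the main theorem of \cite{PP3}, which concerns height $3$. No result of \cite{PP1}, \cite{PP3} or \cite{La} is used.

\subsection{Main result}

Let $\cP(\cS)$ be the set of isomorphism classes of del Pezzo surfaces of rank one, height at most $3$ and singularity type $\cS$. As in \cite{PP3}, it has \emph{moduli dimension $1$} if the corresponding pairs $(X,D)$ are exactly the fibers of a family over a curve with three properties. The family and the components of its boundary are smooth over the base, with irreducible fibers. It is formally semiuniversal at each point. It is equivariant for a finite group whose orbits are the isomorphism classes.

We write $[b_1,\dots,b_k]$ for a chain of rational curves with self-intersection numbers $-b_i$, and $(2)_k$ for $k$ consecutive entries $2$.

\begin{theoremA}[{cf.\ \cite[Theorem A]{PP3}}]\label{thm}
Let $\bX$ be a log terminal del Pezzo surface of rank one and type $\cS$.
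\begin{enumerate}[(a)]
\item The surface $\bX$ has height $3$ and no descendant with elliptic boundary if and only if it is listed in Lemma \ref{lem:w3}, \ref{lem:w2}, \ref{lem:w2char2} or \ref{lem:w1}; see Tables \ref{tab:w3}--\ref{tab:moduli}.
\item In this case $\#\cP(\cS)=1$, with the following exceptions.
\begin{enumerate}[(i)]
\item If $\cS=[2,2,3,(2)_5]+[3,2]$ or $\cS=[2,4,(2)_5]+[2,3,2,2]$, then $\#\cP(\cS)=2$.
\item If $\cha\kk=2$ and $\cS$ is in Table \ref{tab:moduli}, then $\cP(\cS)$ has moduli dimension $1$.
\end{enumerate}
\end{enumerate}
\end{theoremA}

This is not literally the statement printed in \cite{PP3}, which cannot be proved as it stands. The second type in (i) is not among the exceptions there, and the lists there omit some surfaces. Section \ref{sec:comparison} gives the details.

\subsection{A numerical invariant and the choice of a model}

Let $s$ be the number of singular points of $\bX$, let $s'$ be the number of non-canonical ones, and put
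\[
\theta=K_X\cdot(K_X+D).
\]
By \eqref{eq:theta} below, $\theta$ is a positive integer which depends only on $\cS$. The first proposition replaces the case-by-case construction of descendants in \cite{PP3} by a condition on $\cS$.

\begin{propositionA}\label{prop:deb}
If $s'\le\theta$, then $\bX$ has height at most $2$ or has a descendant with elliptic boundary. If $\bX$ has such a descendant, then $s'\le\theta$.
\end{propositionA}

Call a fibration of least height \emph{good} if the horizontal part $H$ of $D$ has $\width(\bX)$ components and, subject to this, as few nodes as possible. The second proposition comes from the inequality $\theta\ge1$ and the Hurwitz formula, and it covers all three widths at once.

\begin{propositionA}\label{prop:model}
Let $\bX$ have height $3$, and fix a good fibration. Assume that it is separable on each component of $H$. Then $\theta=1$, the curve $H$ is smooth, and there are exactly three degenerate fibers. The map $H\to\P^1$ is tame and ramifies only in these fibers. There is a morphism $\psi$ from $X$ to a Hirzebruch surface which embeds $H$ and maps $D$ onto the sum of $H$ and three fibers. The surface $X$ is obtained from the minimal log resolution of this sum by blowing up nodes only.
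\end{propositionA}

\subsection{Outline of the proof}

Propositions \ref{prop:deb} and \ref{prop:model} are proved in Sections \ref{sec:prelim} and \ref{sec:models}. After that there are three steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item We encode all the blowups over a node by one rational number, the slope.
\item We express the ampleness of $-K_{\bX}$ by an inequality between slopes and solve it (Sections \ref{sec:w3}--\ref{sec:w1}). This replaces the reconstruction of $X$ one blowup at a time in \cite{PP3}. In width $2$, the single inequality \eqref{eq:taumu} gives almost the whole list in all characteristics.
\item We rule out surfaces of height at most $2$ with the same types, using a lower bound on their volume, and we compare the types with each other (Section \ref{sec:unique}). These two checks consist of substitutions into our tables.
\end{enumerate}

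Several ingredients come from earlier work. From \cite{PP3} we take the division by width, the models on Hirzebruch surfaces, most of the changes of fibration, and the use of the symmetries of the Fano plane. The term ``survivor'', the notation for weighted blowups and the determinant $\Phi$ are those of Alexeev and Liu \cite{AL}, and our obstructions are a version of the weights in \cite{AL2}. The cyclic configuration of four lines in Section \ref{sec:w3} is that of Hwang and Keum \cite{HK}. Flenner and Zaidenberg \cite{FZ} used the number $K\cdot(K+D)$ to count deformations. The bound in Lemma \ref{lem:low}(a) is in the spirit of the numerical test for tigers in \cite{KM}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Resolutions and fibrations}

A curve and its strict transforms have the same name. The \emph{weight} of a curve is minus its self-intersection number. The \emph{discriminant} $d(T)$ is the determinant of minus the intersection matrix of $T$. We write $\langle b;T_1,T_2,T_3\rangle$ for a fork whose branching component has weight $b$, each twig being listed from its tip. Put $K=K_X$ and
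\[
P=-\pi^*K_{\bX}=-K-\sum_{C\subseteq D}(1-\ell_C)C,\qquad 0<\ell_C\le1 .
\]
We use the following standard facts, see \cite[3.40]{Ko} and \cite[\S\S3--4]{Fu}.
\begin{enumerate}[(S1)]
\item The surface $X$ is rational, and $D$ is an snc divisor of $\rho(X)-1$ rational curves of weight at least $2$. Its connected components are chains, and forks whose twigs have discriminants $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Conversely, such a divisor contracts to log terminal points. A twig of length $k$ has discriminant greater than $k$.
\item A degenerate fiber of a $\P^1$-fibration is a tree in which a $(-1)$-curve meets at most two other components. A $(-1)$-curve of multiplicity one meets only one, and it is not the only $(-1)$-curve of the fiber.
\end{enumerate}
Since $K^2=9-\#D$ and $K_{\bX}^2=-P\cdot K$, we have
\begin{equation}\label{eq:theta}
\theta=9-\#D+K\cdot D=K_{\bX}^2+\sum_{C\subseteq D}\ell_C\,K\cdot C\ \ge\ 1 .
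\end{equation}

Fix a $\P^1$-fibration with degenerate fibers $F_1,\dots,F_n$. Let $w$ and $m$ be the numbers of components and of nodes of the horizontal part $H$ of $D$. A component $A$ of some $F_j$ which is not in $D$ is a \emph{survivor}. It is a $(-1)$-curve, because $K\cdot A\le-P\cdot A<0$. Each $F_j$ contains a survivor, and counting $\rho(X)$ shows that there are $n+w-1$ of them.

\begin{lemma}[Plane models]\label{lem:plane}
If $\phi\colon X\to\P^2$ is a birational morphism and $1\le\deg\phi_*D\le3$, then $\bX$ has height at most $2$.
\end{lemma}
\begin{proof}
Put $k=\deg\phi_*D$. Some point of multiplicity at least $\max(1,k-1)$ on $\phi_*D$ is blown up. For $k\le2$ this holds because $D$ is negative definite. For $k=3$ it holds because $D$ contains no curve of arithmetic genus one. The lines through this point give a fibration of height at most $2$.
\end{proof}

\subsection{Cuts}

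When we blow up a point of a reduced divisor $B$, we replace $B$ by its reduced total transform. If the point has multiplicity $k$, then $K\cdot(K+B)$ changes by $k-2$. The blowup is \emph{inner} if its center is a node, and \emph{outer} if its center is a smooth point of $B$.

Let $X\to Z$ be a birational morphism onto a smooth surface which contracts only survivors and components of $D$. Some survivor lies over each base point. If there is just one, say $A$, then the blowups over that point form a single sequence, each centered on the previous exceptional curve.

Suppose that the point is a node $C\cap C'$ and that all these blowups are inner. Then they are determined by the coprime integers $p=\ord_AC$ and $q=\ord_AC'$. We call $A$ a \emph{cut of $CC'$ of slope $p/q$}. Write $p/q=b_0-1/(b_1-1/(\cdots))$ with $b_0=\lceil p/q\rceil$ and $b_1,\dots,b_k\ge2$. The cut adds $b_0$ to the weight of $C$, and attaches to $C$ a twig with weights $b_1,\dots,b_k$ and discriminant $q$. It acts on $C'$ in the same way through $q/p$, see \cite[\S3]{AL}.

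We therefore allow formal sums of fractions as entries of a chain, each summand contributing its weight and its twig. For example, $[2,2+\frac13]=[2,3,2,2]$, and $[2,\frac32,2]$ is the fork $\mathrm{D}_4$. The numerator and denominator of a slope $x$ are denoted by $x_1$ and $x_2$.

\begin{lemma}[Outer blowups]\label{lem:outer}
Let $E$ be a curve on $Z$ which meets three other curves transversally at distinct points, all four being components of $D$. Suppose that exactly one survivor lies over a point of $E$, and that its sequence contains an outer blowup. Then $E$ is branching in $D$, the sequence contains only one outer blowup, and the part of $D$ beyond the survivor is a possibly empty $(-2)$-chain.
\end{lemma}
\begin{proof}
None of the three branches at $E$ is cut off. Let the first outer blowup be centered on $C$. The survivor meets $C$, since otherwise a connected component of $D$ would have two branching curves or a curve with four branches. So all later blowups are centered on $C$.
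\end{proof}

\subsection{Obstructions}

Let $\psi\colon X\to Z$ be as above, and let $\Delta$ be a $\Q$-divisor supported on $\psi_*D$. Denote by $\lambda(C)$ the log discrepancy of a curve $C$ with respect to $(Z,\Delta)$, so a component of $\Delta$ has coefficient $1-\lambda(C)$. Then
\begin{equation}\label{eq:test}
K_{\bX}\equiv\pi_*\psi^*(K_Z+\Delta)+\sum_A(\lambda(A)-1)\,\pi_*A,
\end{equation}
where $A$ runs over the survivors. We call $\lambda$ an \emph{obstruction} if $K_Z+\Delta$ is nef and $\lambda(A)\ge1$ for all $A$. By \eqref{eq:test}, a del Pezzo surface has no obstruction.

A cut of $CC'$ of slope $p/q$ has $\lambda(A)=p\lambda(C)+q\lambda(C')$. In all our obstructions $\lambda\ge0$, so it suffices to test the smallest allowed $p$ and $q$. Moreover, if $\lambda\ge0$ on an snc model, then $\lambda(A)\ge1$ whenever the sequence leading to $A$ contains an outer blowup.

\subsection{Proof of Proposition \ref{prop:deb}}

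Assume $s'\le\theta$. Let $R$ be the sum of the non-canonical connected components of $D$, or any one connected component if $s'=0$. Then $K\cdot R=K\cdot D$, and $R$ has $k\le\theta$ connected components. Riemann--Roch gives
\[
\chi(-K-R)=1+\tfrac12(K+R)\cdot(2K+R)=1+\theta-k>0,
\]
and $h^2(-K-R)=0$ because $P\cdot(2K+R)<0$. Hence there is $N\in|-K|$ with $N\ge R$. A $(-2)$-curve which meets $N$ lies in $N$. So each connected component of $D$ is contained in $N$, or is canonical and disjoint from $N$.

Contract the latter ones and run the minimal model program \cite{Ta}. An extremal contraction of a canonical surface strictly increases discrepancies, so it contracts a curve to a smooth point. We obtain $\phi\colon X\to\bY$, where $\overline N=\phi_*N$ is anticanonical, lies in the smooth locus, and contains $T=\phi_*D$. If $\bY$ is fibered over a curve, the height is at most $N\cdot F=2$. So let $\rho(\bY)=1$. Then $T\neq0$: otherwise $\phi$ would induce an isomorphism $\bX\to\bY$, although it maps $R$ to smooth points. If $\overline N$ is integral, then $T=\overline N$ and we have a descendant.

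Otherwise let $C$ be a component of $\overline N$ of least degree, so that $\overline N\equiv tC$ with $t\ge2$. By adjunction $C\cong\P^1$ and $(t-1)C^2=2$. Thus $|C|$ identifies $\bY$ with $\P^2$ or with a quadric cone. For $\P^2$, Lemma \ref{lem:plane} applies. On the cone, $T$ consists of one or two conics. If there is one, the ruling has height at most $2$. If there are two, one of their common points is blown up. Projection from it maps $D$ into three lines, and Lemma \ref{lem:plane} applies again.

Conversely, let $\phi\colon X\to\bY$ give a descendant, and put $T=\phi_*D$. The curve $T$ is rational, hence singular. By counting Picard ranks, the last $(-1)$-curve $A$ over its singular point is the only contracted curve outside $D$, and $\rho(\bY)=1$. On the minimal resolution $Y$ of $\bY$, Riemann--Roch gives $G\in|K_Y+T|$. Since $G\cdot T=0$, the divisor $G$ is exceptional. It is also nef over $\bY$, so $G=0$. Thus $K_Y+T\sim0$, and all components of $D$ away from $\phi^{-1}(T)$ are $(-2)$-curves.

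If $T$ is nodal, all blowups are inner because $D$ has no loop, and $s'\le1$. If $T$ is cuspidal, the blowups follow the log resolution of the cusp until they stop or complete it, because $D$ is snc. If they stop earlier, then $s'\le1$. The same holds by Lemma \ref{lem:outer} if an outer blowup follows. In the remaining case exactly one center is a triple point and none is smooth, so $K\cdot(K+D+A)=1$ and $\theta=2$. Then $\phi^{-1}(T)-A$ has two connected components, or three of which one is $[2]$. So $s'\le\theta$ in every case.\qed

\section{Fibrations of height 3}\label{sec:models}

Consider a fibration of height $2$ or $3$. By (S2), a degenerate fiber contains a $(-1)$-curve $E$ with $E\cdot H\le1$. Contracting such curves repeatedly gives a morphism $\psi\colon X\to\F$ onto a Hirzebruch surface which is an isomorphism on $H$. Let $L_j$ be the image of $F_j$. The reduced total transform of $H+\sum L_j$ is the sum of $D$ and all survivors.

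Let $r$ and $o$ be the numbers of blowups in $\psi$ whose centers have multiplicity $3$ and $1$. Higher multiplicities do not occur, since $H$ is smooth at each center. Each $L_j$ contributes $-2$ to $K\cdot(K+H+\sum L_j)$, and removing a survivor adds $1$. Hence
\begin{equation}\label{eq:count}
\theta=K_{\F}\cdot(K_{\F}+H)+w-1-n+r-o .
\end{equation}
A triple center is a point at which $H$ passes through a node of a fiber. This happens at most $e-1$ times at a point of $H$ of ramification index $e$, and equality means that the tangency is completely resolved.

From now on $\bX$ has height $3$ and the fibration is good. Let $h=w-m$ be the number of connected components of $H$. On $\F$ we have $(3K_{\F}+2H)^2=0$ and $H\cdot(K_{\F}+H)=-2h$. So $K_{\F}\cdot H=h-9$ and $H^2=9-3h$, and
\begin{equation}\label{eq:count3}
\theta=2w-2-m-n+r-o .
\end{equation}

These numbers also determine $\F$. If $h\ge2$, some section $\Sigma\subseteq H$ is disjoint from $H-\Sigma$, whence $H^2=-3\Sigma^2$. For $h=3$ we get three lines of one ruling of $\P^1\times\P^1$. For $h=2$ we get the negative section of $\F_1$ and the preimage of a possibly reducible plane conic.

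For $h=1$, let $\Sigma$ be a minimal section, of weight $k$. Then $H\cdot\Sigma=1-3k/2$, so $k$ is even. If $k>0$, then $\Sigma\subseteq H$ and $\Sigma\cdot(H-\Sigma)=1-k/2\le0$, although $H$ is connected. So $\F=\P^1\times\P^1$, and the second ruling meets $H$ once.

\begin{lemma}\label{lem:three}
If the fibration is separable on each component of $H$, then $m+n+o\le3$. If $w=3$, then $m=0$. In every case at least three of the curves $L_j$ lie in $D$.
\end{lemma}
\begin{proof}
In the separable case the Hurwitz formula gives $r\le6-2w$, so $1\le\theta\le4-m-n-o$.

Let $w=3$. If $m=2$, then $n\le1$ and the second ruling has height at most $2$. If $m=1$, then $n\le2$, and by Lemma \ref{lem:plane} the image of $D$ in $\P^2$ consists of four lines. They are in general position because $D$ is snc, and $o=0$. Form the graph on the four lines whose edges are the nodes which are not blown up. It is a forest, and its degrees are at most $2$ because each line becomes negative. So it is contained in a path, and two opposite nodes are blown up. The lines through one of them give a fibration whose horizontal part consists of at most three disjoint sections. This contradicts the choice of the fibration.

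Let $\eta$ be the number of the $L_j$ lying in $D$. If $h=3$, the second ruling has height $\eta$, so $\eta\ge3$. Otherwise $w\le2$, so no fibration has a horizontal part made of at most three sections. For $h=1$ the second ruling has $\eta+1$ horizontal sections. For $h=2$ we have $\eta\ge2$ by Lemma \ref{lem:plane}, and some common point of the conic and a line in $\psi_*D$ is blown up. The lines through it give a fibration with at most $\eta+1$ horizontal sections. In both cases $\eta\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Lemma \ref{lem:three} gives $n=3$ and $m=o=0$. Then \eqref{eq:count3} forces $\theta=1$ and $r=6-2w$. So the ramification is tame, lies in the degenerate fibers and is completely resolved. All later blowups are inner.
\end{proof}

In Sections \ref{sec:w3}--\ref{sec:w1} we assume that
\begin{equation}\label{eq:ass}
\bX\text{ has height }3\quad\text{and}\quad s'>\theta .
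\end{equation}

\section{Case $\width(\bX)=3$}\label{sec:w3}

\begin{lemma}\label{lem:w3}
Assume \eqref{eq:ass} and $\width(\bX)=3$. Then $\bX$ is one of the surfaces of Table \ref{tab:w3}, constructed below.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:model}, $\psi_*D$ is a grid of $3+3$ lines on $\P^1\times\P^1$, and five survivors lie over its nodes. Measure degrees on $\bX$ with an ample class. Let $\alpha_A>0$ be the degree of a survivor $A$, and let $f,f'$ be the degrees of the two rulings. For each line $C$ of the grid,
\begin{equation}\label{eq:rel}
\sum_A\ord_A(C)\,\alpha_A=f\text{ or }f',\qquad\text{and}\qquad\deg(-K_{\bX})=\sum_A\alpha_A-f-f' .
\end{equation}
Adding the six relations gives $3\deg(-K_{\bX})=\sum(3-p_A-q_A)\alpha_A$, where $p_A/q_A$ is the slope of $A$. Hence \emph{some slope equals $1$}.

Let $\Gamma$ be the graph on the six lines whose edges are the nodes which are not blown up. It is a forest with at least four edges and with degrees at most $2$, so it consists of one or two paths. In both cases $s=2$, and by \eqref{eq:ass} neither point is canonical. A line with a single cut needs a slope greater than $1$ to reach weight $2$. This excludes two paths of length three, whose middle lines would share their only cut. Below, survivors are indexed by their slopes.

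\smallskip\noindent\textbf{Case 1: $\Gamma$ is a path $C_1,\dots,C_6$.}
The node $C_2\cap C_5$ is the only base point on $C_2$ and on $C_5$. So it carries two survivors, of slopes $x>1$ at $C_2$ and $x'>1$ at $C_5$. The cuts of $C_3C_6$ and $C_4C_1$ have slopes $y,y'>1$, so that of $C_1C_6$ has slope $1$. Both $C_1$ and $C_6$ acquire twigs. By (S1) none of $C_2,\dots,C_5$ is branching, so $x,x',y,y'\in\Z$.

Up to scale, \eqref{eq:rel} gives $f=y'(y+1)$, $f'=y(y'+1)$ and $\alpha_1=yy'-1$, and $\deg(-K_{\bX})=\alpha_x+\alpha_{x'}-\alpha_1$. This is positive exactly when
\[
(x'-1)y'(y+1)+(x-1)y(y'+1)>(xx'-1)(yy'-1).
\]
For $x,x'\ge3$ this fails, because $\frac32(x+x'-2)\le\frac34(xx'-1)$. By symmetry take $x'=2$, so that $(x-1)(yy'-y-2)\le y'$. Up to symmetry, $(x,y,y')$ is $(k,2,2)$, $(3,3,2)$, $(2,2,3)$ or $(2,2,4)$. The triple $(2,2,2)$ gives a point $\rA_8$. We get rows 1--3.

\smallskip\noindent\textbf{Case 2: $\Gamma$ is a path $C_1,\dots,C_5$ and a vertex $C_0$.}
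The cuts of $C_3C_0$, $C_2C_5$, $C_4C_1$ have slopes $x,y,y'>1$. By symmetry the cut of $C_5C_0$ has slope $1$. Let $z$ be the slope of $C_1C_0$. The type is
\[
[z+\tfrac1{y'},\,y,\,x,\,y',\,1+\tfrac1y]+[1+\tfrac1x+\tfrac1z].
\]
By (S1), $x,y,y'\in\Z$, and either $z\in\Z$ or $z_2=y'=2$. From \eqref{eq:rel} we get $\deg(-K_{\bX})=\alpha_y-(z_1+z_2-1)\alpha_z$, which is positive exactly when
\[
y'(x+z_1)>y(z_1+z_2-1)(xy'-x-1).
\]
If $y'\ge3$, then $z=1$ and $y=2$, so by symmetry we may take $y'=2$. Integral $z$ gives row 4, where $(x,y,z)$ is $(k,2,1)$, $(2,2,k)$, $(2,3,\le3)$, $(\le4,3,1)$, $(2,\le5,1)$ or $(3,2,2)$. If $z_2=2$, then $x=y=2$, which is row 5. For $x=y=2$ and $z\le1$ the first point is canonical.

\smallskip\noindent\textbf{Case 3: $\Gamma$ consists of paths $C_1,\dots,C_4$ and $C_5,C_6$.}
Here odd indices belong to one ruling. The cuts of $C_2C_5$ and $C_3C_6$ have slopes greater than $1$. Projection from a node of slope $1$ maps $D$ onto four lines in $\P^2$ with four cuts. In this model $K_{\P^2}+\Delta\equiv0$ means that the values of $\lambda$ on the lines add up to $1$.

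Suppose $C_1C_4$ has slope $1$. After the projection, the cuts are $C_2C_5$, $C_5C_3$, $C_3C_6$, $C_6C_2$, with slopes $u_1,\dots,u_4>1$. The original cut of $C_5C_4$ has slope $u_2-1$. We recover a grid by blowing up either pair of opposite cut nodes and contracting the line joining them. So we may permute the $u_i$ cyclically. The obstruction $\lambda=\frac14$ shows that some $u_i=2$. Arrange that $u_2=2$, and that $u_3\neq2$ unless all $u_i$ equal $2$.

Thus in every case we may assume that $C_4C_5$ has slope $1$, and project from this node. Let $a,b,c,d$ be the slopes of $C_3C_6$, $C_1C_3$, $C_6C_1$, $C_2C_6$. Then $a,b>1$ and $d>2$, and the type is
\begin{equation}\label{eq:abcd}
[-1+b+\tfrac1c,\ -1+d,\ -1+a+\tfrac1b]+[-1+c+\tfrac1a+\tfrac1d].
\end{equation}
If $b=2$, then $(u_i)=(d-1,2,a,c+1)$. We have the following restrictions.
\begin{itemize}
\item $c\neq1$, since otherwise the lines through $C_6\cap C_1$ give height $2$. Hence $(a,b)\neq(2,2)$.
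\item $(a,c)\neq(2,\frac12)$. Otherwise these two cuts alone turn $C_6$ into the middle of a chain $[2,1,2]$, which is a fiber of height $2$. By cyclic symmetry, $(a,b,d)\neq(\frac32,2,3)$.
\item If $a,d\in\Z$ then $c_1\ge2$, since otherwise the second point is canonical.
\end{itemize}

Let $(\lambda_a,\lambda_b,\lambda_c,\lambda_d)$ be the values of $\lambda$ on $C_3,C_1,C_6,C_2$. The values on the four cuts are
\[
a_1\lambda_a+a_2\lambda_c,\qquad b_1\lambda_b+b_2\lambda_a,\qquad c_1\lambda_c+c_2\lambda_b,\qquad d_1\lambda_d+d_2\lambda_c .
\]
Each vector below is an obstruction under the conditions next to it. In the right half we also assume $c_1\ge2$.
\[
\begin{array}{ll@{\qquad}|@{\qquad}ll}
(3,5,4,1)/13 & d\notin\Z,\ a\neq2 & (1,1,2,1)/5 & b\notin\Z,\ a\neq2\\
(4,3,5,1)/13 & d\notin\Z,\ b\neq2,\ c\neq\frac12 & (2,1,3,1)/7 & b\notin\Z,\ d\ge4\\
(1,3,4,2)/10 & a\notin\Z,\ b\neq2 & (1,1,1,1)/4 & c\notin\Z,\ a\neq2,\ b\neq2\\
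(1,2,1,1)/5 & a\notin\Z,\ c\neq2,\ d\ge4 & (2,1,1,1)/5 & c\notin\Z,\ b\neq2,\ d\ge4\\
(1,3,2,1)/7 & a\notin\Z,\ d\ge5 & (4,5,2,3)/14 & c\notin\Z,\ a\neq2,\ d\ge4\\
(1,5,3,2)/11 & a\notin\Z,\ a\neq\frac32,\ d\ge4 & &
\end{array}
\]
Therefore either all slopes are integers, or $(a,b,c,d)=(\frac32,2,2,4)$, or $d=3$ and $2\in\{a,b\}$. In particular $d\in\Z$. Solving \eqref{eq:rel} shows that $\deg(-K_{\bX})$ is a positive multiple of
\[
\Phi=(d-1)a_1b_1-da_2(b_1-b_2)-c_1\big((d-1)a_1b_1-d(a_1+b_1-b_2)\big)-c_2\big((d-1)(a_1-b_2+a_2b_2)-da_2\big).
\]
The quadruple $(\frac32,2,2,4)$ is row 11. Integral slopes give row 6, where $\Phi>0$ has the solutions
\begin{gather*}
(a,2,c,3)\text{ with }(a-3)(c-2)\le5,\qquad(2,b,c,3)\text{ with }(b-3)(c-1)\le4,\qquad(\le4,3,2,3),\\
(\le7,2,2,4),\ \ (3,2,\le4,4),\ \ (4,2,2,5),\ \ (3,2,2,\le8),\ \ (2,3,2,\le7),\ \ (2,3,3,4),\ \ (2,4,2,4).
\end{gather*}

Now let some slope be non-integral. For $(a,d)=(2,3)$ we have $\Phi=6-c_2-(c_1-1)(b_1+3b_2-6)$, which gives rows 9 and 12. For $(b,d)=(2,3)$ we have
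\[
\Phi=8-2a_2-(c_1-2)(a_1-3)-(c_2-1)(2a_1-a_2-2).
\]
Here $a=3$ gives row 8. Otherwise $a_1\ge4$. Then $c\in\Z$, because for $c_2\ge2$ the inequality $\Phi>0$ forces $a_2=c_1=1$. For $a=\frac43$ the first point is canonical. This leaves rows 7 and 10.
\end{proof}

\section{Case $\width(\bX)=2$}\label{sec:w2}

\subsection{Degenerate fibers}

Write $H=\Sigma+Q$, where $\Sigma$ is a section and $Q$ is a $2$-section. On $\F$ we have $\Sigma^2=m-1$ and $Q^2=4$. If $L_j\subseteq D$, then some survivor $A_j$ lies over $L_j\cap Q$, because $L_j\cdot Q=2$. Another survivor $A_0$ lies over a point of $\Sigma$, say in $F_1$. There are $n+1$ survivors. So they are $A_0,\dots,A_n$, except that $L_1$ may take the place of $A_1$. If $A_0$ is a cut of $\Sigma L_1$, we denote its slope by $u$.

Resolving a tangency of $L_j$ and $Q$ produces a fiber $L_j+2E_j+G_j$ of type $[2,1,2]$, which meets $Q$ in $E_j$ and $\Sigma$ in $L_j$. The position of $A_j$ is described by one of the following \emph{kinds}.
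\begin{center}
\begin{tabular}{ll}
$\sT(v)$ & $L_j$ is transversal to $Q$, and $A_j$ is a cut of $QL_j$ of slope $v$;\\
$\sN'$ & the point of tangency is blown up only once, so $A_j=G_j$;\\
$\sN$ & $A_j=E_j$;\\
$\sQ(x),\ \sL(x),\ \sG(x)$ & $A_j$ is a cut of $E_jQ$, $E_jL_j$, $E_jG_j$, respectively, of slope $x$;\\
$\sO$ & the tangency is resolved and an outer blowup occurs later.
\end{tabular}
\end{center}
Fibers of kinds $\sQ,\sL,\sG,\sO$ are called \emph{active}. The kind $\sN'$ occurs only for $j=1$, since $L_j$ has weight at least $2$.

Suppose that $m=0$, all $L_j$ lie in $D$, and $A_0$ is a cut. Let $k$ be the number of fibers of kinds $\sT,\sN',\sO$. Then $\theta=2-k$ by \eqref{eq:count3}. Disregard the curves $G_j$ of the fibers $\sN$, and the $(-2)$-chain of Lemma \ref{lem:outer}. The rest of the graph of $D$ has Euler characteristic $3-k=\theta+1$. So \eqref{eq:ass} says that
\begin{equation}\label{eq:noncan}
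\text{none of the remaining $\theta+1$ connected components of $D$ is canonical.}
\end{equation}
In particular, if $u=1$, then $F_2,\dots,F_n$ are not all of kinds $\sN$ or $\sQ(1/q)$.

\subsection{The inequality}

Put $\Delta=2\mu\Sigma+(1-\mu)Q+\sum(\mu+t_j)L_j$, and denote this choice by $(\mu;t_1,\dots,t_n)$. Then
\begin{gather*}
K_{\F}+\Delta\equiv\Big((n+m-2)\mu+\sum t_j-1\Big)F,\\
\lambda(\Sigma)=1-2\mu,\quad\lambda(Q)=\mu,\quad\lambda(L_j)=1-\mu-t_j,\quad\lambda(G_j)=1-t_j,\quad\lambda(E_j)=1-2t_j .
\end{gather*}
Define $t(F_j)$, a function of $\mu$, so that $\lambda(A_j)\ge1$ exactly when $t_j\le t(F_j)$. Then $t(\sN)=t(\sN')=0$, and
\begin{equation}\label{eq:t}
t(\sQ(\tfrac pq))=\frac{p-1+q\mu}{2p},\qquad t(\sL(\tfrac pq))=\frac{p+q-1-q\mu}{2p+q},\qquad t(\sG(\tfrac pq))=\frac{p+q-1}{2p+q}.
\end{equation}
For $0\le\mu\le\frac12$ we have $t(\sO)\ge\frac12$, with equality if the outer blowup is centered on $E_j$. Substituting in the values of $\lambda$ gives the following bounds, which justify the obstructions below.
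\begin{itemize}
\item An active fiber has $t\ge\mu/2$ for $0\le\mu\le\frac25$, and $t\ge\frac16$ for $\mu=\frac12$.
\item An active fiber other than $\sQ(1),\sL(1)$ has $t\ge\mu$ for $0\le\mu\le\frac13$, and $t\ge\frac3{10}$ for $\frac13\le\mu\le\frac4{11}$.
\item We have $t(\sL(1))\ge\mu$ exactly when $\mu\le\frac14$.
\end{itemize}

Now let $u=1$. Then $\lambda(A_0)=1$ means $t_1=1-3\mu$. Together with $t_1=t(F_1)$ this determines $\mu=\mu(F_1)$:
\begin{equation}\label{eq:mu}
\begin{array}{c|cccccc}
F_1&\sT(\frac pq)&\sQ(\frac pq)&\sL(\frac pq)&\sG(\frac pq)&\sN,\ \sN'&\sO\\ \hline
\mu(F_1)&\frac1{p+2q}&\frac{p+1}{6p+q}&\frac{p+1}{6p+2q}&\frac{p+1}{6p+3q}&\frac13&\frac16
\end{array}
\end{equation}
For $\sO$ we have put $t_1=\frac12$; this gives a necessary condition, which is sufficient if the outer blowup is on $E_1$. For $n=3$ and $m=0$, formula \eqref{eq:test} shows that $-K_{\bX}$ is ample exactly when $t(F_2)+t(F_3)<2\mu$. This is linear in $\mu$ and false for $\mu=0$, so it has the form
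\begin{equation}\label{eq:taumu}
\tau(F_2,F_3)<\mu(F_1).
\end{equation}

The thresholds $\tau$ follow from \eqref{eq:t} and are listed in Table \ref{tab:pairs}. The lower part of that table contains all pairs of active fibers with $\tau<\frac27$ which are allowed by \eqref{eq:noncan}. Indeed, take $\mu=\frac27$. One of the two fibers has $t<\mu$, so it is $\sQ(1)$ or $\sL(1)$. Next to $\sQ(1)$ the other needs $t<\frac37$, that is, $p+2q<7$ for $\sQ$ and $\sL$, and $p+4q<7$ for $\sG$. Next to $\sL(1)$ it needs $t<\frac13$, which leaves $\sQ(1)$, $\sQ(2)$, $\sQ(\frac12)$ and $\sL(1)$.

\subsection{The list in case $\cha\kk\neq2$}

\begin{lemma}\label{lem:w2}
Assume \eqref{eq:ass}, $\width(\bX)=2$ and $\cha\kk\neq2$. For some good fibration, $u=1$ and $(F_1,F_2,F_3)$ is as in rows 13--22 of Table \ref{tab:w2}.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:model}, $o=0$, one fiber $F_i$ is of kind $\sT(v)$, and the other two, $F_j$ and $F_k$, are tangent and resolved. We have $v\neq1$, since otherwise the lines through the cut node would have three horizontal sections.

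Once the tangencies are resolved, $|Q|$ is a fibration with a fiber $L_j+2\Sigma+L_k$, a $2$-section $L_i$ and sections $E_j,E_k$. So $F_j$ or $F_k$ is active. If only one of them is, this fibration is good. Passing to it, which we call \emph{transposing}, exchanges $Q$ with $L_i$, and $\Sigma$ with the active curve $E$.

Suppose $i\neq1$, say $i=3$. Then $L_3$ has a single cut, so $v<1$. Since $Q$ has weight at least $2$, some fiber is of kind $\sQ$. If it is the only active one, transposing gives $i=1$. Otherwise the obstructions $(\frac14;\frac14,\frac18,\frac38)$ and $(\frac14;\frac18,\frac14,\frac38)$ give $F_1=F_2=\sQ(1)$, and $(\frac13;\frac16,\frac16,\frac13)$ gives $u=1$. For $(\frac27;\frac17,\frac17,\frac37)$ we have $\lambda(A_3)=\frac27(v_1+v_2)$, and $\lambda=1$ on the other survivors. So $v=\frac12$, which is row 22.

Let $i=1$. If $F_3=\sN$ and $F_2$ is of kind $\sL$ or $\sG$, then $Q$ has a single cut, so $v>1$. We may discard the case $(\sT(2),\sL(x),\sN)$. Indeed, there $Q+2E_2+G_2$ is a fiber of a good fibration with section $L_1$ and $2$-section $L_2$, and it is of kind $\sQ(x)$. These two curves lie in different connected components of $D$, so the new fibration also has $i=1$.

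Suppose $u\neq1$. The obstruction $(\frac13;\frac13,\frac16,\frac16)$ gives, say, $F_3=\sN$. Then $(\frac13;\frac13,\frac13,0)$ gives $F_2=\sQ(1)$ or $\sL(1)$. In the second case $v_1+v_2\ge4$, and $(\frac14;\frac12,\frac14,0)$ is an obstruction. In the first case transposing gives $u=1$.

So \eqref{eq:taumu} applies. All thresholds are at least $\frac17$, hence $v=2,3,\frac12$ or $4$, with $\mu=\frac14,\frac15,\frac15$ or $\frac16$. Table \ref{tab:pairs} and \eqref{eq:noncan} now give rows 13--21.
\end{proof}

\subsection{The list in case $\cha\kk=2$}

\begin{lemma}\label{lem:w2char2}
Assume \eqref{eq:ass}, $\width(\bX)=2$ and $\cha\kk=2$. For some good fibration, $m=0$, all $L_j$ lie in $D$, and one of the following holds.
\begin{enumerate}[(a)]
\item $n=3$, $u=1$, the fiber $F_1$ is $\sQ(y)$, $\sL(y)$ or $\sG(y)$, the pair $(F_2,F_3)$ is in Table \ref{tab:pairs}, and \eqref{eq:taumu} holds. With $R,R'$ as in that table, the type is, respectively,
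\[
[3,1+y,2]+[\tfrac1y+R]+R',\qquad[3+\tfrac1y]+[2,1+y,R]+R',\qquad[2+\tfrac1y]+[3,1+y,R]+R',
\]
where $\frac1y$ is added to the first entry of $R$. It is log terminal with three non-canonical points. If $F_3=\sN$, then $F_1=\sQ(1)$ occurs only with $F_2=\sL(1)$, and $F_1=\sL(1)$ does not occur with $F_2=\sL(x)$.
\item $n=3$, $u=2$, and $\bX$ is as in Table \ref{tab:u2}.
\item $\bX$ is as in Table \ref{tab:moduli}.
\end{enumerate}
\end{lemma}
\begin{proof}
A separable double cover would be wildly ramified. So by Proposition \ref{prop:model}, $Q$ is tangent to all fibers. In $D$ the section $\Sigma$ meets $L_2,\dots,L_n$, and also $Q$ if $m=1$. Hence $n+m\le4$. By Lemma \ref{lem:three} there are two cases.

\smallskip\noindent\textbf{Case 1: $n+m=4$ and all $L_j$ lie in $D$.}
The section $\Sigma$ cannot have a fourth branch, so $A_0$ is a cut and $u\in\Z$.

Suppose $u\ge2$, which is automatic if $m=1$. The obstruction $(\frac25;0,\frac15,0,\dots)$ shows that $F_j=\sN$ for $j\ge2$. If $m=1$, then \eqref{eq:count3} shows that all three tangencies are resolved. Then $Q+2E_1+G_1$ is a fiber whose horizontal part $\Sigma+L_1$ has no node on $X$, contrary to our choice. So $m=0$ and $n=4$. If $F_1$ is active, then $(\frac13;\frac13,0,0,0)$ gives $F_1=\sQ(1)$ or $\sL(1)$, and $(\frac25;\frac15,0,0,0)$ gives $u=2$. In the remaining cases $\lambda(A_0)=\lambda(A_1)=1$ gives $2\mu+t_1=\frac{2u}{2u+1}$, $\frac{10}{11}$ or $\frac{13}{14}$, so $-K_{\bX}$ is ample. These are the first four rows of Table \ref{tab:moduli}.

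For $u=1$, ampleness means $t(F_2)+t(F_3)+t(F_4)<\mu(F_1)\le\frac13$. So at most one of these three fibers is active. By \eqref{eq:noncan} exactly one is, it equals $\sL(1)$, and $\mu(F_1)>\frac14$. This gives the next three rows.

\smallskip\noindent\textbf{Case 2: $m=0$ and exactly three of the $L_j$ lie in $D$.}
Call them $L_1,L_2,L_3$, and form $\Delta$ with these three only. A fourth degenerate fiber, if present, arises from an outer blowup on $\Sigma$. Each of the three tangencies is resolved, since otherwise the lines through it would have three horizontal sections.

Let $Z$ be the surface on which they are resolved. It contains seven disjoint $(-1)$-curves: $\Sigma$, the $E_j$, and the three chords joining the points of tangency. Their contraction maps the seven curves $Q,L_j,G_j$ to lines, each through three of the seven points. Thus $Z$ is the blowup of the Fano plane $\P^2(\F_2)$. The fibration $|L_j+2\Sigma+L_k|$ has a $2$-section $L_i$ and sections $E_j,E_k$, so at least two fibers are active.

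\emph{Suppose exactly two are active}, say $F_3=\sN$. Then $\Sigma,E_1,E_2$ are the vertices of a triangle in the Fano plane, with sides $Q,L_1,L_2$, and one survivor lies over each vertex. Every permutation of the vertices comes from an automorphism of $Z$, and gives another good fibration. The choice $(\frac13;\frac13,\frac13,0)$ has $\lambda=\frac13$ on the vertices and sides, and $\lambda=\frac23$ on $G_1,G_2,L_3$. It is not an obstruction, so some survivor is a cut of slope $1$ between a vertex and a side. We take it as $A_0$, so $u=1$ and \eqref{eq:taumu} holds.

If $F_1=\sQ(1)$, we take $A_1$ as the new $A_0$, and get $F_2=\sL(1)$. If $(F_1,F_2)=(\sL(1),\sL(x))$, the same change gives $(\sL(1),\sQ(x))$. If no fiber is of kind $\sO$, this proves (a).

Now $F_2\neq\sO$, since that would need $\mu>\frac14$, that is, $F_1=\sQ(1)$. If $F_1=\sO$, then $\tau<\frac16$, so $F_2=\sL(1)$ or $\sQ(2)$. The branches at $E_1$ have discriminants $(2,3,4)$ or $(2,3,5)$. An inner blowup on $E_1$ would raise the first to at least $5$, or another to at least $7$, against (S1). So the outer blowup is on $E_1$, and we get the last two rows of Table \ref{tab:moduli}.

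\emph{Suppose all three are active.} The obstruction $(\frac12;\frac16,\frac16,\frac16)$ excludes an outer blowup over $\Sigma$. So $A_0$ is a cut, say of $\Sigma L_1$. If $u=1$, then $\mu(F_1)\le\frac27$ and we get (a); here $F_1\neq\sO$ because $\tau\ge\frac2{11}$.

Let $u\neq1$. Then $(\frac13;\frac13,\frac16,\frac16)$ gives $F_1=\sQ(1)$ or $\sL(1)$, and $(\frac25;\frac15,\frac15,\frac15)$ gives $u=2$. The equations $\lambda(A_0)=\lambda(A_1)=1$ give $\mu=\frac4{11}$ or $\frac5{14}$. Ampleness means $t(F_2)+t(F_3)<\frac5{11}$ or $<\frac37$, respectively. Both bounds are below $\frac\mu2+\frac3{10}$, so $F_2,F_3\in\{\sQ(1),\sL(1)\}$. Only the triple of fibers $\sL(1)$ fails, and we get (b).
\end{proof}

\section{Case $\width(\bX)=1$}\label{sec:w1}

Now $Q=H$ is a $3$-section on $\P^1\times\P^1$ with $Q^2=6$. Each $F_j$ has one survivor $A_j$, so $L_j\subseteq D$ by (S2). There is only one base point on $L_j$, and $D$ is an snc forest. Hence this point is a tangency of $L_j$ and $Q$. It is blown up at least twice, because $L_j$ has weight at least $2$.

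For a simple tangency we use the kinds of Section \ref{sec:w2}. Resolving a flex gives a fiber $L_j+3E_j+2G_j+G_j'$ of type $[3,1,2,2]$, which meets $Q$ in $E_j$. We define its kinds $\sN,\sQ,\sL,\sG,\sO$ in the same way. If the flex is blown up only twice, then $A_j=G_j$, and we call the kind $\sN'$.

\begin{lemma}\label{lem:w1}
Assume \eqref{eq:ass} and $\width(\bX)=1$. Then $n=3$, and for some good fibration one of the following holds.
\begin{enumerate}[(a)]
\item $\cha\kk\neq2,3$, only $F_1$ is a flex, and $\bX$ is as in row 23 of Table \ref{tab:w2}.
\item $\cha\kk=3$, all fibers are flexes, and $(F_1,F_2,F_3)$ is one of the following, where $x_2\le2$:
\begin{gather*}
(\sN,\sN,\sN),\quad(\sQ(x),\sN,\sN),\quad(\sG(x),\sN,\sN),\quad(\sQ(x),\sN,\sN'),\quad(\sL(x),\sN,\sN')\text{ with }x>1,\\
(\sQ(1),F_2,F_3)\text{ with }F_2\in\{\sQ(1),\sL(1),\sG(1)\}\text{ and }F_3\in\{\sN,\sN'\}.
\end{gather*}
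\end{enumerate}
\end{lemma}
In (b) the type is read off as follows. Start with the chain $[3]$ formed by $Q$; if $F_3=\sN'$, start instead with the chain $Q+L_3=[2,2]$ and a separate $[2]$. A fiber $\sN$ adds $[3]+[2,2]$. A fiber $\sQ(x)$ adds $[3,1+x,2,2]$, and adds $\frac1x$ to $Q$. A fiber $\sL(x)$ adds $[3+\frac1x]$, and attaches $[1+x,2,2]$ to $Q$ by its first entry. A fiber $\sG(x)$ adds $[2+\frac1x,2]$, and attaches $[1+x,3]$ in the same way.

\begin{proof}
For $\Delta=\frac23Q+\sum(\frac13+t_j)L_j$ we have $K_{\F}+\Delta\equiv(\sum t_j+\frac{n-4}3)F$. Define $t(F_j)\ge0$ as before. By \eqref{eq:test} and Lemma \ref{lem:three}, $n=3$, and ampleness means $\sum t(F_j)<\frac13$. At a simple tangency, $t$ is given by \eqref{eq:t} with $\mu=\frac13$. At a flex, $\lambda$ equals $\frac13$, $\frac23-t_j$, $1-2t_j$, $1-3t_j$ on $Q,L_j,G_j,E_j$. Hence $t(\sN)=t(\sN')=0$, $t(\sO)\ge\frac13$, and
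\[
3t=1-\frac{3-q}{3p+kq}\qquad\text{with $k=0,1,2$ for }\sQ(\tfrac pq),\ \sL(\tfrac pq),\ \sG(\tfrac pq).
\]
For slope $1$ this gives $3t=\frac13,\frac12,\frac35$. For the other slopes $3t\ge\frac23$, and $3t<1$ exactly when $q\le2$.

Suppose that $F_1$ is a resolved flex, and that exactly two blowups occur in each of $F_2,F_3$. Then, before any further blowups in $F_1$, the divisor $L_2+2Q+L_3$ is a fiber, and it has height at most $2$. So this does not happen.

In the separable case, Proposition \ref{prop:model} shows that the ramification indices are $3,2,2$, and $\cha\kk\neq2,3$. By the last paragraph $F_2$, say, is active. The inequality leaves $(\sN,\sL(1),\sN)$, $(\sN,\sQ(1),\sN)$ and $(\sQ(1),\sQ(1),\sN)$. In the first case $Q$ has weight $1$, and in the second $s'=1$. The third is (a).

In the inseparable case $\cha\kk=3$ and all fibers are flexes. Three fibers $\sN'$ would give $Q^2=0$, and two are excluded above. So $\theta=3$ if there is no fiber $\sN'$, and $\theta=2$ if there is one. The inequality allows at most one active fiber with $x_2\le2$, or two of slope $1$ including a $\sQ(1)$. Condition \eqref{eq:ass} excludes exactly $(\sN,\sN,\sN')$ and $(\sL(x),\sN,\sN')$ with $x\le1$. For $(\sL(x),\sN,\sN)$ pass to the fibration $|Q+3E_1+2G_1+G_1'|$. For $(\sG(x),\sN,\sN')$ pass to $|L_1+3E_1+2Q+L_3|$. The new $3$-section is $L_1$ or $G_1$, so the active fiber becomes $\sQ(x)$. The other two kinds are determined by $\theta$ and $s$.
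\end{proof}

\section{Uniqueness and moduli}\label{sec:unique}

By a \emph{listed type} we mean the type of a surface in Lemma \ref{lem:w3}, \ref{lem:w2}, \ref{lem:w2char2} or \ref{lem:w1}.

\subsection{Surfaces of smaller height}

Define $\Phi>0$ by $\Phi^2=K_{\bX}^2\,d(D)$. It can be computed from the type by \eqref{eq:theta}. It is also the index in $\Pic X$ of the lattice spanned by $K$ and the components of $D$. Hence it is the determinant of the linear relations used above to test ampleness, cf.\ \cite[\S4]{AL}. Its values are recorded in the tables.

Put $\gamma(T)=4$ for a chain $T$. For a fork put $\gamma(T)=\frac4k,\frac12,\frac16,\frac1{30}$ in the four cases of (S1).

\begin{lemma}\label{lem:low}
Suppose $X$ has a fibration of height at most $2$, with horizontal part $H$.
\begin{enumerate}[(a)]
\item Some connected component $T$ of $D$ satisfies $\Phi^2\ge\gamma(T)\,d(D-T)$.
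\item If $H$ is reducible, then $s\le3$.
\item If $H$ is a section and $s\ge4$, then $D$ consists of a fork and three chains. The chains correspond to the twigs, and each non-canonical chain has the discriminant of its twig.
\item If $H$ is a $2$-section, then $\theta\le2$, and each fork disjoint from $H$ has two twigs $[2]$. If moreover $\theta=2$ and $s'>0$, then the number of points $\rA_1$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(g_{CC'})$ be the inverse of minus the intersection matrix of $D$, and put $k_C=F\cdot C$. Since $\rho(\bX)=1$,
\begin{equation}\label{eq:hodge}
K_{\bX}^2\sum g_{CC'}k_Ck_{C'}=(P\cdot F)^2,\qquad P\cdot F=2-F\cdot D+\sum\ell_Ck_C .
\end{equation}
As $g_{CC'}^2\le g_{CC}g_{C'C'}$, some $C$ has $K_{\bX}^2\ge\ell_C^2/g_{CC}$. Let $T$ be the connected component containing $C$. It remains to show that $\ell_C^2/g_{CC}\ge\gamma(T)/d(T)$.

If $T$ is a chain, let $i,j$ be the discriminants of the two sides of $C$. Then $\ell_C=(i+j)/d(T)$ and $g_{CC}=ij/d(T)$, and the claim follows. If $T$ is a fork with branching curve $B$ and twig discriminants $d_1,d_2,d_3$, put $\epsilon=\sum1/d_\nu-1$ and $e=d(T)/(d_1d_2d_3)$. Then $\ell_B=\epsilon/e$ and $g_{BB}=1/e$, which gives equality. If $C$ splits the $\nu$-th twig into an outer part of discriminant $i$ and an inner part of discriminant $j$, then
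\[
\ell_C=\frac{j+i\epsilon/e}{d_\nu},\qquad g_{CC}=\frac{ij}{d_\nu}+\frac{i^2}{d_\nu^2e}.
\]
So $\ell_C^2/g_{CC}\ge\epsilon^2/e$, because $\epsilon d_\nu\le1$.

(b) Write $H=H_1+H_2$. One fiber, say $F_1$, has two survivors, and the others have one. Suppose both sections meet the same component of $F_1$. Then $H_1-H_2\equiv kF+V$ for a vertical $V$ supported on $D$. Intersecting with $P$ gives $k=0$, which contradicts the independence of the components of $D$. So by (S2) each survivor has valency at most $2$ in the graph of $D+\sum A$. This graph has Euler characteristic $2-n-m$. Removing the $n+1$ survivors gives $s\le3$.

(c) Each degenerate fiber has one survivor, which separates a branch at $H$ from at most one other connected component. So $n=3$ and these branches are twigs. If the fiber is a chain, the two sides of the survivor have equal discriminants. Otherwise the survivor meets the branching curve of the fiber and, as in Lemma \ref{lem:outer}, cuts off a $(-2)$-chain.

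(d) Here \eqref{eq:count} reads $\theta=2-(n-r)-o$, and the fibers are of kinds $\sT,\sO,\sN,\sQ,\sL,\sG$. The first two kinds occur only if $\theta=1$, and add at most a $(-2)$-chain disjoint from $H$. The others add $2\rA_1$, $[2,1+x,2]$, $[2+\frac1x]$ and $[2+\frac1x]$, respectively. If $\theta=2$ and $H$ itself gives a point $\rA_1$, then all fibers are $\sN$ or $\sQ(1/q)$, so $s'=0$.
\end{proof}

\begin{lemma}\label{lem:height}
No del Pezzo surface of rank one and height at most $2$ has a listed type.
\end{lemma}
\begin{proof}
Consider Tables \ref{tab:w3}, \ref{tab:w2} and \ref{tab:u2}, the first seven rows of Table \ref{tab:moduli}, and the $50$ types of Lemma \ref{lem:w2char2}(a) with $F_3\neq\sN$. Substituting the recorded values gives $\Phi^2<\gamma(T)\,d(D-T)$ for every $T$, which contradicts Lemma \ref{lem:low}(a). For a chain $T$ nothing has to be computed if $\Phi\le3$, or if $s'=3$ and $\Phi\le5$. Along an infinite series with fixed denominators, $\Phi$ is constant and the discriminants grow, so only the first member matters. For example, $a=\frac53$ in row 7 gives $4<\frac{29}6$, and $c=\frac25$ in row 9 gives $1<\frac{37}{30}$.

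The types of Lemma \ref{lem:w1}(b), and those of Lemma \ref{lem:w2char2}(a) with $F_3=\sN$, have $s\ge4$. They have $\theta=3$, or $\theta=2$ and exactly one point $\rA_1$. So by Lemma \ref{lem:low}(b),(d) the curve $H$ is a section. In characteristic $3$ the types with $s=4$ have no fork. In characteristic $2$, part (c) would require two non-canonical chains of discriminant at most $5$, one of them $[3]$. Among the types with a fork, this happens only for $(\sL(\frac12),\sG(1),\sN)$, which is not listed because its fork is canonical.

There remain the last two rows of Table \ref{tab:moduli}. In the notation above, $(\epsilon,e)=(\frac1{12},k-\frac{19}{12})$ or $(\frac1{30},k-\frac{37}{30})$, and \eqref{eq:theta} gives $K_{\bX}^2=\epsilon/7+\epsilon^2/e$. By \eqref{eq:hodge}, $B$ is not a $2$-section. All other components have $\ell_C>\frac15$.

Let $k\ge3$, so $s=4$. The non-canonical chain has discriminant $7$ or $14$. By Lemma \ref{lem:low}(b)--(d), $H$ is a $2$-section in a twig of the fork. Then $g_{HH}\le1+1/e\le\frac{29}{17}$, so $K_{\bX}^2>\frac{17}{725}$. But $K_{\bX}^2\le\frac2{119}$.

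Let $k=2$. Then all $g_{CC}\le1/e$. For the first type $\ell_B=\frac15$, and the other $\ell_C$ are at least $\frac25$, so $P\cdot F\ge\frac35$. For the second, $P\cdot F>\frac15$. Now \eqref{eq:hodge} gives $K_{\bX}^2\ge\frac3{80}$ or $K_{\bX}^2>\frac{23}{3000}$. The true values are $\frac1{35}$ and $\frac1{161}$, a contradiction.
\end{proof}

\subsection{Comparing the types}

\begin{lemma}\label{lem:types}
In a fixed characteristic, two different entries of our lists have different types, with two exceptions:
\begin{enumerate}[(i)]
\item row 1 with $k=3$, and row 4 with $(x,y,z)=(2,3,1)$;
\item row 4 with $(x,y,z)=(2,2,3)$, and row 6 with $(a,b,c,d)=(2,4,2,3)$.
\end{enumerate}
In each of these cases the two surfaces are not isomorphic.
\end{lemma}
\begin{proof}
The pair $(\theta,s)$ separates the following groups: Tables \ref{tab:w3} and \ref{tab:w2}; Table \ref{tab:moduli}; Lemma \ref{lem:w1}(b); the other types in characteristic $2$ with $s=3$; and those with $s=4$.

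In the first three groups we compare the displayed types directly. A fork is compared by its twigs. A chain is compared by its entries greater than $2$ and the lengths of the $(-2)$-strings between and around them. The only coincidences are (i) and (ii). In the fourth group the component $R'$ identifies $(F_2,F_3)$, the other two components identify $F_1$, and the five types of Table \ref{tab:u2} are different from these.

In the last group $F_3=\sN$. Let $y,x$ be the slopes of $F_1,F_2$. The number of forks is the number of non-integral slopes. The number $\#D$ determines an integral slope once the other slope is known.
\begin{itemize}
\item \emph{No fork.} A tip of weight $4$ occurs only for $F_1=\sL(y)$, in the chain $[4,(2)_{y-1}]$. Otherwise, a chain $[3,k,\dots]$ with $k\ge3$ occurs exactly when $y=k-1\ge2$. It has length $3$ for $\sQ(y)$ and is longer for $\sG(y)$. If there is no such chain, then $F_1=\sG(1)$, or $F_1=\sQ(1)$ and the type is $3[3,2,2]+[2]$. For known $F_1$ and $x$, the allowed kinds of $F_2$ give different chains.
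\item \emph{One fork.} The fork determines the non-integral slope, unless its twigs are $[2],[3],[2,3]$ or $[2],[3],[2,2,2]$. In those cases any of the three twigs may come from the cut. The possibilities for a given fork are distinguished by $\#D$ together with the chain which depends only on the integral slope $k$. For the kinds $\sQ,\sL,\sG$ this chain is $[2,k+1,2,2,2]$, $[(2)_{k-1},3,2,2]$, $[3,(2)_{k-1}]$ if $k=x$, and $[3,k+1,2]$, $[4,(2)_{k-1}]$, $[3]$ if $k=y$.
\item \emph{Two forks.} Here $\tau\ge\frac15$, so $F_1=\sQ(\frac12)$ or $\sQ(\frac13)$. The fork $[3,1+y,2]$ determines $F_1$. The other fork has a twig $[2,2,2]$, $[4]$ or $[5]$, and determines $F_2$.
\end{itemize}

In width $3$ the group $\Cl(\bX)$ is generated by the survivors, and its relations are the first equations of \eqref{eq:rel}. We compute the dimension of $\Cl(\bX)\otimes\F_3$ in case (i), and of $\Cl(\bX)\otimes\F_2$ in case (ii).
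\[
\begin{array}{ll|l|c}
\text{(i)}&\text{row 1}&3A_x+A_{x'}=2A_{y'}=A_y+A_1,\quad A_x+2A_{x'}=2A_y=A_{y'}+A_1&2\\
&\text{row 4}&2A_x=A_y+A_1=A_{y'}+A_z,\quad 3A_y=2A_{y'}=A_x+A_z+A_1&1\\ \hline
\text{(ii)}&\text{row 4}&2A_x=A_y+A_1=A_{y'}+3A_z,\quad 2A_y=2A_{y'}=A_x+A_z+A_1&2\\
&\text{row 6}&2A_a+A_b=4A_b+A_c=A_a+2A_c+A_d=3A_d&1
\end{array}
\]
The last line uses the model with four lines. In each pair the dimensions differ.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

If $\bX$ has height $3$ and no descendant with elliptic boundary, then \eqref{eq:ass} holds by Proposition \ref{prop:deb}. So $\bX$ is listed.

Conversely, each entry of the lists prescribes blowups which produce a divisor $D$ as in (S1). The inequality which we solved says that the contracted surface is del Pezzo. It has a fibration of height $3$, and $s'=\theta+1$. By Lemma \ref{lem:height} and Proposition \ref{prop:deb}, it has height $3$ and no descendant. This proves (a).

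Let $\cS$ be a listed type. By Lemma \ref{lem:height}, every member of $\cP(\cS)$ satisfies \eqref{eq:ass}, so it is listed. By Lemma \ref{lem:types} its entry is determined by $\cS$, apart from the two types in (b)(i).

For $n=3$ the labeled configuration $H+L_1+L_2+L_3$ is unique up to isomorphism. It is a grid; or a conic with two tangents and a secant through their common point; or a conic with three tangents; or the graph of $3z^2-2z^3$ or of $z^3$, with the fibers over $0,1,\infty$. In the second case an involution exchanges the two points of the conic on the secant. Outside Table \ref{tab:moduli} the entry determines the center of every blowup, so it determines $\bX$. This gives $\#\cP(\cS)=1$, or $2$ in case (b)(i).

In Table \ref{tab:moduli} there is one free choice. It is the fourth point of tangency on $Q$, or the center of the outer blowup on $E_1$. Letting it vary and blowing up along sections, we get a family over $\P^1\setminus\{0,1,\infty\}$. Its fibers are exactly the pairs of type $\cS$ under consideration.

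Every automorphism of the graph of $D$ fixes $\Sigma$ and $Q$. Since $K$ and the components of $D$ span $\Pic X\otimes\Q$, an isomorphism of two members preserves the fibration. It therefore preserves the four marked points, up to a permutation of fibers $F_2,F_3,F_4$ of the same kind if $n=4$. These permutations act on the family, and their orbits are the isomorphism classes. In the last two rows the group is trivial.

Finally, take a deformation of $(X,D)$ over an Artin local $\kk$-algebra. A $(-1)$-curve lifts uniquely and can be contracted. Its image is a section lying on the images of the curves which it meets. So the deformation arises, by the same blowups, from a plane with a conic and $n$ marked sections, together with a section of $E_1$ in the last two rows. The lines $L_j$ are then determined, because they join the marked sections to the common point of the tangents. Thus the deformations of $(X,D)$ correspond bijectively to those of the fourth marked point, and the family is formally semiuniversal.\qed

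\section{Comparison with the lists of Palka and Pe{\l}ka}\label{sec:comparison}

Tables \ref{tab:w3}, \ref{tab:w2}, \ref{tab:moduli} and Lemma \ref{lem:w1} agree with the corresponding lemmas of \cite{PP3}, except for the first two points below.

\begin{enumerate}[(1)]
\item The type $[2,4,(2)_5]+[2,3,2,2]$ occurs twice in \cite[Lemma 4.12]{PP3}: in case (7) with $k=4$, and in case (23) with $(a,b,c,d)=(2,4,2,2)$. The proof of uniqueness there assumes that it occurs once. By Lemma \ref{lem:types} the two surfaces are different, in every characteristic.

\item Case (23) of that lemma is our row 6, with their $d$ equal to our $d-1$. In their notation, the table of solutions omits $(3,2,3,3)$ and $(2,4,2,3)$. It contains $(2,4,3,3)$, which does not satisfy the inequality.

\item In characteristic $2$, the triple $(\sQ(2),\sG(2),\sN)$ satisfies \eqref{eq:taumu}, because $\frac15<\frac3{13}$. It gives a surface of type
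\[
[3,3,2]+[2,3,3,2,2,2]+[3,2]+[2]
\]
with $K_{\bX}^2=\frac{32}{2405}$, which is not listed in \cite{PP3}. As a check, $\ell_\Sigma=\frac{23}{37}$ and $\ell_Q=\frac{11}{37}$, so $P\cdot F=\frac8{37}>0$. We have not compiled all the differences in characteristic $2$.
\end{enumerate}

\clearpage
\section*{Tables}

Fractions in a chain are read as in Section \ref{sec:prelim}, and $x=x_1/x_2$ is in lowest terms. The letter $k$ denotes an integer.

\begin{table}[ht]\small
\begin{tabular}{r|l|l|l}
&Type&Conditions&$\Phi$\\ \hline\hline
1&$[2,2,k,(2)_5]+[3,(2)_{k-2}]$&$k\ge3$&$3$\\
2&$[2,2,3,3,(2)_5]+[3,2]$&&$1$\\
3&$[2,2,2,k,(2)_{k+2}]+[3]$&$k=3,4$&$5-k$\\ \hline
4&$[2,z+1,y,x,(2)_{y+1}]$&integers $x,y\ge2$, $z\ge1$,&$2(x+z)-yz(x-1)$\\
&\quad${}+[(2)_{x-1},3,(2)_{z-1}]$&$(x,y,z)\neq(2,2,1)$, $\Phi>0$&\\
5&$[2,1+z,(2)_5]+[2,2+\frac1z]$&$z_2=2$, $z>1$&$2$\\ \hline
6&$[(2)_{c-1},b,d-1,a,(2)_{b-1}]$&integers $a,b,c\ge2$, $d\ge3$,&$a+d-(c-1)\cdot{}$\\
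&\quad${}+[(2)_{a-1},c+1,(2)_{d-1}]$&$(a,b)\neq(2,2)$, $\Phi>0$&\quad$(d(a-1)(b-1)-ab)$\\
7&$[2,2,2,a,2]+[2,2,2+\frac1a]$&$a_2\in\{2,3\}$, $a>\frac32$&$8-2a_2$\\
8&$[1+\frac1c,2,3,2]+[2,2,1+c,2,2]$&$c_2=2$, $c>1$&$3$\\
9&$[k-1+\frac1c,(2)_{k+1}]+[2,1+c,2,2]$&$k\ge3$, $c_1,c_2\ge2$, $\Phi>0$&$6-c_2-(c_1-1)(k-3)$\\
10&$[(2)_4,\frac52,2]+[3,2,4,2,2]$&$(a,b,c,d)=(\frac52,2,3,3)$&$2$\\
11&$[2,2,3,\frac32,2]+[3,3,2,2,2]$&$(a,b,c,d)=(\frac32,2,2,4)$&$2$\\
12&$[2,\frac32,2,2,3]+[2,3,2,2]$&$(a,b,c,d)=(2,\frac32,2,3)$&$2$
\end{tabular}
\medskip
\caption{Width $3$, any characteristic. Rows 7, 8, 9 are \eqref{eq:abcd} with slopes $(a,2,2,3)$, $(3,2,c,3)$, $(2,k,c,3)$.}\label{tab:w3}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{r|l|l|l|l}
&$F_1,F_2,F_3$&Type&Conditions&$\Phi$\\ \hline\hline
13&$\sT(2),\sQ(x),\sN$&$[2,1+x,2,2,2]+[2,2,2+\frac1x]+[2]$&$x_1\ge2$, $x_2\le3$&$8-2x_2$\\
14&$\sT(v),\sQ(k),\sN$&$[2,k+1,2,2,2]+[(2)_v,v+1,(2)_{k-1}]+[2]$&$(v,k)=(3,2),(3,3),(4,2)$&$4,2,2$\\
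15&$\sT(\frac12),\sQ(k),\sN$&$[2,k+1,2,2,2]+[3,\frac12+\frac1k]+[2]$&$k=2,3$&$4,2$\\
16&$\sT(v),\sL(k),\sN$&$[(2)_{k-1},3,2,2]+[(2)_v,v,k+1,2]+[2]$&$(v,k)=(3,1),(3,2),(4,1)$&$4,2,2$\\
17&$\sT(v),\sG(k),\sN$&$[3,(2)_{k-1}]+[(2)_v,v,k+1,2,2,2]+[2]$&$(v,k)=(2,\ge2),(3,1)$&$4,2$\\
18&$\sT(2),\sQ(1),\sQ(2)$&$[2,3,(2)_5]+[2,4,2,2]$&&$2$\\
19&$\sT(v),\sQ(1),\sL(1)$&$[3,(2)_4]+[1+\frac1v,1+v,2,2]$&$v=2,3,\frac12$&$3,1,1$\\
20&$\sT(2),\sQ(1),\sL(2)$&$[2,3,(2)_4]+[2,2,3,3,2]$&&$1$\\
21&$\sT(2),\sQ(1),\sG(1)$&$[2,2,3,(2)_6]+[3]$&&$1$\\
22&$\sQ(1),\sQ(1),\sT(\frac12)$&$[2,3,(2)_5]+[3,2,2]$&&$2$\\ \hline
23&$\sQ(1),\sQ(1),\sN$&$[2,3,2,2,2]+[3,2,2,2]+[2]$&width $1$, $\cha\kk\neq2,3$&$2$
\end{tabular}
\medskip
\caption{Width $2$ for $\cha\kk\neq2$, and width $1$ for $\cha\kk\neq2,3$.}\label{tab:w2}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{l|l|c|l|l}
$F_2,F_3$&Conditions&$\tau$&$R$&$R'$\\ \hline\hline
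$\sQ(x),\sN$&$p\ge2$, $q\le3$&$(p-1)/(4p-q)$&$2+\frac1x$&$[2,1+x,2,2,2]+[2]$\\
$\sL(x),\sN$&&$(p+q-1)/(4p+3q)$&$2,1+x,2$&$[2+\frac1x,2,2]+[2]$\\
$\sG(x),\sN$&&$(p+q-1)/(4p+2q)$&$2,1+x,2,2,2$&$[2+\frac1x]+[2]$\\ \hline
$\sQ(1),\sQ(x)$&$x=2,3,4$&$(2x-2)/(6x-2)$&$3+\frac1x$&$[2,1+x,(2)_5]$\\
$\sQ(1),\sL(x)$&$x=\frac12,1,2,3,4$&$(2p+2q-2)/(6p+5q)$&$3,1+x,2$&$[2+\frac1x,(2)_4]$\\
$\sQ(1),\sG(x)$&$x=1,2$&$2x/(6x+3)$&$3,1+x,(2)_5$&$[2+\frac1x]$\\
$\sL(1),\sQ(x)$&$x=\frac12,2$&$2/8,\quad7/25$&$2+\frac1x,2,2$&$[2,1+x,2,2,3]$\\
$\sL(1),\sL(1)$&&$6/24$&$1+\frac13,2,2$&$[3,2,3]$
\end{tabular}
\medskip
\caption{Thresholds in \eqref{eq:taumu}, with $x=p/q$. The sequence $R$ starts at the curve $Q$. In the lower part, write $\tau=\tau_1/\tau_2$ as printed here and $\mu=\mu_1/\mu_2$ as printed in \eqref{eq:mu}, without cancelling. Then $\Phi=\mu_1\tau_2-\mu_2\tau_1\le8$.}\label{tab:pairs}
\end{table}

\begin{table}[ht]\small
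\begin{tabular}{l|l|c}
$F_1,F_2,F_3$&Type&$\Phi$\\ \hline\hline
$\sQ(1),\sQ(1),\sQ(1)$&$[2,2,2,3,2,2,2]+[2,3,2,2]+[5]$&$4$\\
$\sQ(1),\sQ(1),\sL(1)$&$[3,3,2,2,2]+[2,3,2,2]+[4,2,2]$&$4$\\
$\sQ(1),\sL(1),\sL(1)$&$[3,3,3]+[2,3,2,2]+[2,2,3,2,2]$&$3$\\
$\sL(1),\sQ(1),\sQ(1)$&$[2,2,2,3,2,2,2]+[4,2]+[4,2,2]$&$4$\\
$\sL(1),\sQ(1),\sL(1)$&$[3,3,2,2,2]+[4,2]+[2,2,3,2,2]$&$3$
\end{tabular}
\medskip
\caption{Width $2$, $\cha\kk=2$, $n=3$, $u=2$.}\label{tab:u2}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{c|l|l|c}
$u$&$F_1,\dots,F_n$&Type&$\Phi$\\ \hline\hline
$\ge2$&$\sN',\sN,\sN,\sN$&$\langle u+1;[2],[2],[2]\rangle+[3,(2)_u]+3\rA_1$&$8$\\
$\ge2$&$\sN,\sN,\sN,\sN$&$\langle u+1;[2],[2],[2]\rangle+[3,(2)_{u-1}]+[4]+4\rA_1$&$16$\\
$2$&$\sQ(1),\sN,\sN,\sN$&$\langle3;[2],[2],[2]\rangle+[2,3,2,2]+[5]+3\rA_1$&$8$\\
$2$&$\sL(1),\sN,\sN,\sN$&$\langle3;[2],[2],[2]\rangle+[4,2,2]+[4,2]+3\rA_1$&$8$\\
$1$&$\sN',\sL(1),\sN,\sN$&$\langle2;[2],[2],[3]\rangle+[2,3,2,2]+2\rA_1$&$4$\\
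$1$&$\sN,\sL(1),\sN,\sN$&$\langle2;[2],[2],[3]\rangle+[4,2,2]+[3]+3\rA_1$&$8$\\
$1$&$\sQ(1),\sL(1),\sN,\sN$&$\langle2;[2],[2],[3]\rangle+[5,2,2]+[3,2,2]+2\rA_1$&$4$\\ \hline
$1$&$\sO,\sL(1),\sN$&$\langle k;[2],[3],[2,2,2]\rangle+[3,2,2]+\rA_{k-2}+\rA_1$,\quad$k\ge2$&\\
$1$&$\sO,\sQ(2),\sN$&$\langle k;[2],[3],[2,3]\rangle+[2,3,2,2,2]+\rA_{k-2}+\rA_1$,\quad$k\ge2$&
\end{tabular}
\medskip
\caption{Width $2$, $\cha\kk=2$: the types of moduli dimension $1$.}\label{tab:moduli}
\end{table}

\clearpage
\end{document}
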